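\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\begin{center}
\Large\bf The Least Favorable Confounder in Matched Observational Studies with Continuous Exposures and Continuous Outcomes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sensitivity analysis with a continuous exposure is interpreted through Rosenbaum's bound: hidden bias changes the odds of exchanging doses $z$ and $z'$ between two matched units by at most $\exp(\gamma|z-z'|)$. When the outcome is also continuous, the most damaging bias allowed by this bound has been unknown beyond pair matching. The customary bilinear model $\exp(\gamma zu)$ can miss it, and the available general method is a conservative linear program with $n!$ variables for a set of $n$ units. We show that in large sets the worst case is obtained by replacing $zu$ with $\min(z,u)$. First, we solve the population problem exactly. Among joint distributions with given margins that obey the bound, the association of increasing scores is maximized by this kernel along a monotone staircase. Second, in a matched set of any size, a lattice path attains the worst-case expectation up to an additive constant that does not depend on the size. Third, an asymptotically exact worst-case $p$-value can be computed in polynomial time for $N$ units arranged in any number of small sets and $o(N^{1/2})$ sets of arbitrary size. The analysis is also valid under the bilinear model, and its worst-case $p$-value equals the known exact one for pairs, binary exposures and binary outcomes.
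\end{abstract}

\section{Introduction}

\subsection{Motivating example}\label{sec:example}

\citet{zh} studied the effect of lead exposure on bone mineral density by matching women with similar covariates and different lead levels. Both the exposure and the outcome are continuous. When such a study is reported to withstand a hidden bias of size $\gamma$, the number is explained as follows. If two matched units received the doses $z$ and $z'$ in some order, then the odds of one order against the other are at most $\exp(\gamma|z-z'|)$. We call this the \emph{odds bound}. It is usually derived from a model in which an unmeasured $u\in[0,1]$ tilts the dose density by $\exp(\gamma zu)$.

The odds bound and this bilinear model are not equivalent. Take a matched triple with doses $(-1,0,1)$, outcomes $(-1,0,1)$ and $e^\gamma=4$, and let the statistic be the sum of dose times outcome. Under no effect, its largest expectation in the bilinear model is $42/37$. A confounder that obeys the same odds bound gives expectation $4/3$; see Appendix~\ref{app:one}. With many such triples, an exact bilinear analysis rejects a true null hypothesis with probability tending to one.

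An investigator rarely knows the functional form of an unmeasured bias. We therefore ask which confounder is least favorable under the odds bound alone, and whether the resulting $p$-value can be computed.

\subsection{Previous literature and our contributions}

For binary exposures, \citet{r87} and \citet{rk} showed that the least favorable confounder is binary and ordered like the outcomes. \citet{gkr00} and \citet{r18} turned this into methods for general matched and stratified designs. For continuous exposures, \citet{r89} and \citet{gkr98} treated pairs, and \citet{hck} developed the corresponding theory of power.

\citet{zsh} solved the case of continuous exposures and binary outcomes for all designs. For continuous outcomes they showed that the worst bilinear confounder need not be binary. They wrote the problem as a signomial program, argued that it is intractable, and asked for a feasible conservative analysis. \citet{zh} gave one by bounding each set's expectation with a linear program over its $n!$ permutations. That method needs many sets, all small, and it does not identify a least favorable confounder.

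We identify the confounder for large sets, as summarized in Table~\ref{tab}. The central result is Theorem~\ref{thm:stair}, an exact description of the maximizers in the population problem. Theorem~\ref{thm:finite} transfers it to matched sets. Theorem~\ref{thm:main} gives an asymptotically exact sensitivity analysis in polynomial time. It covers an unstratified study, a study with many small sets, and mixtures of the two. The worst-case expectation that we study never exceeds the bound of \citet{zh}, because all our assignment laws satisfy their constraints.

\begin{table}[ht]
\centering\small
\caption{Least favorable tilts of the dose density under the odds bound.}\label{tab}
\begin{tabular}{l|ll}
 & Binary exposure & Continuous exposure\\ \hline
Binary outcome & $e^{\gamma zu}$, $u$ the outcome & $e^{\gamma zu}$, $u$ the outcome\\
 & \citet{r87} & \citet{zsh} and Theorem~\ref{thm:path}(c)\\[3pt]
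Continuous outcome & $e^{\gamma zu}$, $u$ a dichotomized outcome & $e^{\gamma\min(z,u)}$, $u$ ordered like the outcome\\
 & \citet{rk} & This work, for large sets
\end{tabular}
\end{table}

Several ideas from other settings are related. Dose-dependent odds bounds have been used for partial identification of average effects by \citet{marm}, \citet{dtt} and \citet{z25}. The kernel $e^{\gamma\min(z,u)}$ is a rescaled Laplace kernel. Its discrete form is optimal in differential privacy \citep{grs,sy}; see also \citet{kl} on privacy mechanisms that preserve a distribution. The privacy constraints are linear in the unknown probabilities, whereas odds ratio constraints are not, and our proof is different. The approximation of weighted permutations by matrix scaling is known: see \citet{mcc}, and \citet{dlp} for a central limit theorem with the variance used below. We prove the version we need, which is uniform over confounders.

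\section{Review and Preliminary Results}

\subsection{Notation}

There are $I$ independent matched sets or strata of sizes $n_i\ge2$, and $N=\sum_i n_i$. We omit $i$ when discussing one set. Under Fisher's sharp null hypothesis the outcomes are fixed, and we condition on the collection of doses in each set.

Write the doses as $z_1\le\dots\le z_n$, with scores $d_1\le\dots\le d_n$. Number the units so that their outcome scores satisfy $q_1\le\dots\le q_n$. Doses and scores are scaled to lie in $[0,1]$. Unit $j$ receives the dose numbered $\pi(j)$, where tied doses are numbered at random. The test statistic is
\[
T=\sum_{i=1}^I T_i,\qquad T_i=\sum_{j=1}^{n_i}q_{ij}\,d_{i\pi_i(j)} .
\]
This class contains the permutational $t$-test, rank tests of Spearman type, and tests that dichotomize either variable. We write $\var(q)$ and $\var(d)$ for variances with divisor $n$, $y_+=\max(y,0)$, $a\wedge b=\min(a,b)$, and $\bar\Phi$ for the standard normal upper tail.

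\subsection{The odds bound}

Before conditioning, the doses in a set are independent, with densities $f_j$ that are positive on a common support. Fix $\gamma>0$. The odds bound is
\begin{equation}\label{eq:odds}
\frac{f_j(z')f_{j'}(z)}{f_j(z)f_{j'}(z')}\le \exp(\gamma|z-z'|)\qquad\text{for all }j,j',z,z'.
\end{equation}
Put $G_k=\exp\{\gamma(z_{k+1}-z_k)\}$. By \eqref{eq:odds}, the ratios $f_j(z_{k+1})/f_j(z_k)$ of different units differ by a factor of at most $G_k$. Factors that depend only on the unit or only on the dose cancel after conditioning. Hence there is an array $u=(u_{jk})\in[0,1]^{n\times(n-1)}$ such that
\begin{equation}\label{eq:law}
\pr_u(\pi)=\frac{\prod_j A_{j\pi(j)}}{\per(A)},\qquad A_{jk}=\prod_{l<k}w_{jl},\qquad w_{jl}=G_l^{\,u_{jl}},
\end{equation}
where $\per$ is the permanent. Conversely, every array arises from densities that satisfy \eqref{eq:odds}, by interpolating $\log A_{jk}$ linearly between the doses. The bilinear model $f_j(z)\propto\eta(z)\exp(\gamma zu_j)$ of \citet{r89} is the case $u_{jk}=u_j$.

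We also write $u$ for a collection of arrays, one for each set. The worst-case $p$-value is
\[
\bar p(t)=\max_u\pr_u(T\ge t),
\]
and $\bar p_{\rm bil}(t)$ is the maximum over bilinear arrays.

\section{The Least Favorable Confounder}

\subsection{Finite-population bounds via lattice paths}

\begin{definition}
An array $u$ is a \emph{staircase} if $u_{jk}>0$ implies $u_{j+1,k}=1$ and $u_{j,k-1}=1$, whenever these entries exist. A \emph{lattice path} is a staircase with entries in $\{0,1\}$.
\end{definition}

A lattice path has $u_{jk}=1\{k<h_j\}$ for integers $1\le h_1\le\dots\le h_n\le n$. With $\tau_k=\exp\{\gamma(z_k-z_1)\}$, its matrix is
\[
A_{jk}=\min(\tau_k,\tau_{h_j})\propto\exp\{\gamma\min(z_k,z_{h_j})\}.
\]
Thus each unit is pushed toward higher doses at the greatest allowed rate up to its own saturation dose. Units with larger outcomes saturate later. The staircases form a closed set, and rounding a fractional entry of a staircase to either $0$ or $1$ gives another staircase.

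Let $\bar p_{\rm path}(t)$ be the largest tail probability when every set uses a lattice path. All proofs are in the Appendix.

\begin{theorem}\label{thm:path}
For every design and every $t$:
\begin{enumerate}
\item[(a)] $\bar p(t)$ is attained by arrays with entries in $\{0,1\}$;
\item[(b)] $\bar p_{\rm bil}(t)\le\bar p_{\rm path}(t)\le\bar p(t)$;
\item[(c)] the three are equal if each set has at most two distinct doses or at most two distinct outcome scores.
\end{enumerate}
\end{theorem}

Part (a) shows that the interior maximizer found by \citet{zsh} is due to the bilinear form. Part (c) shows that dropping this form costs nothing for pairs, binary exposures or binary outcomes. It remains to show that lattice paths also exhaust the odds bound, which allows $2^{n(n-1)}$ binary arrays with no order among their rows.

\subsection{The sharp bound on association}

For a positive $n\times n$ matrix $A$, let $P=P(A)$ be the unique doubly stochastic matrix of the form $P_{jk}=a_jA_{jk}b_k$ with $a_j,b_k>0$ \citep{sink}. As $u$ varies in \eqref{eq:law}, $P/n$ runs through all positive joint distributions of unit and dose that have uniform margins and obey the odds bound. Set $x_{jk}=q_jd_k$ and $A^\lambda_{jk}=A_{jk}e^{\lambda x_{jk}}$, and define
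\begin{gather*}
m(A)=\sum_{j,k}P_{jk}x_{jk},\qquad
v(A)=\min_{\alpha,\beta}\sum_{j,k}P_{jk}(x_{jk}-\alpha_j-\beta_k)^2,\\
K_A(\lambda)=\int_0^\lambda m(A^s)\,ds .
\end{gather*}
We write $m(u)$, $v(u)$ and $K_u$ when $A$ is given by \eqref{eq:law}. Maximizing $m$ finds the largest covariance between the two scores that confounding can produce in a population with these margins. We will see that $m$, $v$ and $K$ also approximate the mean, variance and cumulant generating function of $T_i$.

\begin{theorem}\label{thm:stair}
Let $F(u)$ be either $m(u)$, or $K_u(\lambda)$ for a fixed $\lambda>0$. For every $n$, $\gamma$, doses and scores, $F$ is maximized by a staircase.

If $z$, $d$ and $q$ are strictly increasing, then every stationary point of $F$ is a staircase. Here $u$ is called stationary if $u_{jk}=1$ whenever $\partial F/\partial u_{jk}>0$, and $u_{jk}=0$ whenever $\partial F/\partial u_{jk}<0$.
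\end{theorem}

The sharp bound can be written without matrix scaling. For a probability vector $\omega$ on $\{1,\dots,n\}$, put
\[
\kappa_{hk}=\frac{\omega_he^{-\gamma|z_h-z_k|/2}}{\sum_g\omega_ge^{-\gamma|z_g-z_k|/2}} .
\]
Divide $(0,n]$ into consecutive intervals $H_1,\dots,H_n$, where $H_h$ has length $\sum_k\kappa_{hk}$. Let $\bar q_h$ be the average of $y\mapsto q_{\lceil y\rceil}$ over $H_h$, ignoring empty intervals.

\begin{corollary}\label{cor:laplace}
$\displaystyle\max_u m(u)=\max_\omega\sum_{h,k}\bar q_h\,\kappa_{hk}\,d_k$.
\end{corollary}

In words, the least favorable confounder is a copy of the dose blurred by a weighted Laplace kernel, and the outcome is arranged in the same order as that copy.

\subsection{Matched sets of any size}

From now on, $M=e^{\gamma+1}$ and $C_0=4M^8$.

\begin{theorem}\label{thm:finite}
In one matched set of any size, $|E_u(T_i)-m(u)|\le C_0$ for every $u$. Moreover, for $0\le\lambda\le1$,
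\begin{align*}
\max_uE_u(T_i)&\le\max_{\text{\rm paths }u}E_u(T_i)+2C_0,\\
\max_u\log E_u(e^{\lambda T_i})&\le\max_{\text{\rm paths }u}\log E_u(e^{\lambda T_i})+2C_0\lambda .
\end{align*}
\end{theorem}

In a nondegenerate set of size $n$, the standard deviation of $T_i$ has order $n^{1/2}$. An error that stays bounded is therefore negligible for inference as $n$ grows.

\section{Asymptotically Exact Sensitivity Analysis in Polynomial Time}

\subsection{The worst-case $p$-value}

Consider a sequence of designs with $N\to\infty$. The doses and scores need not converge in any sense, and the least favorable confounder need not be unique.

\begin{condition}\label{cond}
The parameter $\gamma$ is fixed, and $\sum_in_i\var(q_i)\var(d_i)\ge cN$ for a fixed $c>0$.
\end{condition}

Call a set \emph{small} if $n_i\le n_0=(\log_2N)^{1/2}$ and \emph{large} otherwise. Let $L$ be the number of large sets.

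\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond}.
\begin{enumerate}
\item[(a)] If $I=o(N^{1/2})$, then lattice paths are asymptotically least favorable:
\[
\sup_t\big|\bar p(t)\wedge\tfrac12-\bar p_{\rm path}(t)\wedge\tfrac12\big|\to0 .
\]
\item[(b)] A deterministic algorithm, running in time polynomial in $N$, computes a number $\hat p(t)$ such that, whenever $L=o(N^{1/2})$,
\[
\sup_t\big|\hat p(t)-\bar p(t)\wedge\tfrac12\big|\to0 .
\]
\end{enumerate}
\end{theorem}

Since $\bar p(T)$ is a valid $p$-value, rejecting when $\hat p(T)\le\alpha<1/2$ has asymptotic level $\alpha$ under every confounder that obeys \eqref{eq:odds}, including every bilinear one. The algorithm has three steps.
\begin{enumerate}
\item For each small set, list the mean and variance of $T_i$ under every binary array.
\item For each large set, list the pairs $(m(u),v(u))$ attained by lattice paths, to accuracy $1/N$. Lemma~\ref{lem:dp} does this by dynamic programming.
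\item Round all entries to multiples of $1/N$. Form all sums $(\hat\mu,\hat\sigma^2)$ of one pair from each list, removing duplicates after each set is added. Report the largest value of $\bar\Phi\{(t-\hat\mu)_+/\hat\sigma\}$.
\end{enumerate}

\subsection{Design sensitivity}

The threshold at which the analysis loses its power can be found with no restriction on the design. Define
\[
\mu_N(\gamma)=\sum_{i\text{ small}}\ \max_{\text{binary }u}E_u(T_i)+\sum_{i\text{ large}}\ \max_{\text{paths }u}m_i(u).
\]
Steps 1 and 2 compute this quantity to within $O(1)$.

\begin{corollary}\label{cor:design}
For every design and $0\le t\le N$,
\[
1-\exp\Big\{-\frac{(\mu_N-C_0L-t)_+^2}{2n_0N}\Big\}\le\bar p(t)\le\exp\Big\{-\frac{(t-\mu_N-3C_0L)_+^2}{2n_0N}\Big\}.
\]
Suppose that under an alternative $T/N\to\theta$ and $\mu_N(\gamma)/N\to\varphi(\gamma)$ in probability. Then the power of the exact sensitivity analysis tends to one if $\varphi(\gamma)<\theta$, and to zero if $\varphi(\gamma)>\theta$. The same holds for the test that uses the upper bound as its $p$-value.
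\end{corollary}

If $\varphi$ crosses $\theta$ at a single point $\tilde\gamma$, then $e^{\tilde\gamma}$ is the design sensitivity \citep{r04}.

\section{Discussion}

For continuous exposures and outcomes, a monotone saturation dose takes the place of the binary threshold of \citet{rk}. Its one-dimensional structure is what allows an asymptotically exact analysis to be computed.

The results have three limits. First, exactness refers to the odds bound. Under the narrower bilinear model the analysis is valid but can be conservative, as Section~\ref{sec:example} shows. Second, Theorem~\ref{thm:stair} is exact for populations, but we do not know whether the term $2C_0$ in Theorem~\ref{thm:finite} can be removed. For designs in which $L$ is not $o(N^{1/2})$, we therefore have Corollary~\ref{cor:design} but not asymptotic exactness. Third, $C_0$ is crude and the polynomial in Theorem~\ref{thm:main} has high degree. Corollary~\ref{cor:laplace} may be a better starting point for software.

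\appendix
\section{Technical Proofs}

\subsection{Proof of Theorem~\ref{thm:path} and the example}\label{app:one}

(a) Any expectation under \eqref{eq:law} is a ratio of two functions that are affine in each single $w_{jk}$. It is therefore monotone in $w_{jk}$. So the entries of $u$ can be rounded to $0$ or $1$, one at a time, without lowering that expectation. We call this the \emph{rounding argument}. It turns a staircase into a lattice path.

(b) A bilinear row is $A_{jk}=\tau_k^{u_j}$. Interpolate linearly between $(0,0)$ and the points $(\tau_k,\tau_k^{u_j})$, and continue as a constant. The result is concave and nondecreasing, so it is a nonnegative combination of the functions $\min(\cdot,\tau_h)$. Expanding the product in \eqref{eq:law} shows that a bilinear law is a mixture of laws with $A_{jk}=\min(\tau_k,\tau_{h_j})$, where the $h_j$ may be unsorted.

Suppose $j<j'$ and $h_j>h_{j'}$. Condition on the doses of all other units, which leaves two doses $k<l$. Exchanging $h_j$ and $h_{j'}$ exchanges the weights of the two remaining assignments, so it does not change the law of the conditioning variables. Since $\min(\tau_l,y)/\min(\tau_k,y)$ is nondecreasing in $y$, the exchange gives the larger weight to the assignment with $\pi(j')=l$. That assignment has the larger $T$, because $(q_{j'}-q_j)(d_l-d_k)\ge0$. Thus sorting the $h_j$ increases $T$ stochastically. The second inequality in (b) is immediate.

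(c) With at most two distinct doses, at most one $G_k$ exceeds $1$, and every law \eqref{eq:law} is bilinear. With two outcome scores, let $S$ be the set of dose indices given to the units with the higher score. As in \citet{zsh}, order these sets by comparing their sorted elements. This gives a distributive lattice on which $T_i$ is nondecreasing.

The bilinear confounder that indicates the higher score gives $\pr^+(S)\propto\prod_{k\in S}\tau_k$. If $S'$ is obtained from $S$ by replacing $k$ with $k+1$, then $\pr^+(S')=G_k\pr^+(S)$. Exchanging the recipients of these two doses shows that $\pr_u(S')\le G_k\pr_u(S)$. Such moves generate the order, so $\pr_u/\pr^+$ is nonincreasing.

The law $\pr^+$ is log-modular, so nondecreasing functions are nonnegatively correlated under it \citep{fkg}. Hence $E_u(\psi)=E^+(\psi\,\pr_u/\pr^+)\le E^+(\psi)$ for every nondecreasing $\psi$. Independence of the sets completes the proof. \qed

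\medskip
In the example of Section~\ref{sec:example}, the path $h=(1,2,3)$ has rows $(1,1,1)$, $(1,4,4)$ and $(1,4,16)$. The values $2,1,1,-1,-1,-2$ of the statistic have weights $64,16,16,4,4,4$, so the mean is $4/3$.

In the bilinear model, the exchange argument in (b) lets us assume $u_1\le u_2\le u_3$. Put $g=4^{u_3-u_1}\le4$ and $s=4^{u_2-u_1}+4^{u_3-u_2}\in[2g^{1/2},1+g]$. The mean is
\[
\frac{2(g-1/g)+s(1-1/g)}{g+1/g+s(1+1/g)},
\]
which is monotone in $s$. At $s=1+g$ it equals $\frac32(g^2-1)/(g^2+g+1)\le15/14$. At $s=2g^{1/2}$ the weights are $g^{T_i/2}$, so the mean increases with $g$, and it equals $42/37$ at $g=4$.

\subsection{Calculus of matrix scaling}

Call an array \emph{additive} if it has the form $\alpha_j+\beta_k$. Let $r=x-\alpha-\beta$ be the residual that attains the minimum in $v(A)$. Then $(P_{jk}r_{jk})$ has zero row and column sums. Call $A$ \emph{$M$-bounded} if the ratio of any two entries is at most $M$. For $A$ in \eqref{eq:law} and $|\lambda|\le1$, the matrix $A^\lambda$ is $M$-bounded. Sums without indices run over all $(j,k)$, and operations inside them are entrywise.

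\begin{lemma}\label{lem:calc}
The matrix $P(A)$ is smooth in $A$, and
\[
\frac{\partial m}{\partial\log A_{jk}}=P_{jk}r_{jk},\qquad
\frac{\partial K_A(\lambda)}{\partial\log A_{jk}}=P_{jk}(A^\lambda)-P_{jk}(A).
\]
Also $K_A''(\lambda)=v(A^\lambda)$, and $K_A'''(\lambda)=\sum Pr^3$ evaluated at $A^\lambda$. If $A$ is $M$-bounded, then $\alpha$ and $\beta$ each have oscillation at most $M^2$, and
\[
M^{-2}\le nP_{jk}\le M^2,\qquad |r_{jk}|\le1+M^2,\qquad M^{-2}n\,\var(q)\var(d)\le v(A)\le n .
\]
\end{lemma}

\begin{proof}
The Jacobian of the margins with respect to $(\log a,\log b)$ is the matrix of the quadratic form $\sum P_{jk}(\alpha_j+\beta_k)^2$. It is nonsingular once $b_1$ is fixed, so the implicit function theorem gives smoothness.

Let $\log A$ move in the direction $y$, and denote derivatives by dots. Then $\dot P/P-y$ is additive and $\dot P$ has zero margins. So $\dot P/P$ is the residual of $y$ from its $P$-weighted projection on additive arrays. This gives $\dot m=\sum Pry$.

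For $\Psi(A)=\sum P\log(A/P)$ we have $\dot\Psi=\sum Py$, because $\log(A/P)$ is additive. Hence $K_A(\lambda)=\Psi(A^\lambda)-\Psi(A)$, which gives the gradient of $K$. Taking $y=x$ gives $\dot P=Pr$ and $\dot m=v$. It also gives $\dot v=\sum Pr^3$, because $\dot r$ is additive.

For an $M$-bounded matrix, $P_{jk}P_{j'k'}$ is within a factor $M^2$ of $P_{jk'}P_{j'k}$. Summing over $j',k'$ bounds $nP_{jk}$. Any two rows of $P$ are thus within $1-M^{-2}$ in total variation. The equation $\alpha_j=\sum_kP_{jk}(x_{jk}-\beta_k)$ gives $\osc(\alpha)\le1+(1-M^{-2})\osc(\beta)$, and the same holds with $\alpha$ and $\beta$ exchanged. So both oscillations are at most $M^2$.

Each row of $r$ has weighted mean zero and oscillation at most $1+M^2$, which bounds $r$. The lower bound on $v$ follows by replacing $P_{jk}$ with $M^{-2}/n$. The upper bound follows by taking $\alpha=\beta=0$.
\end{proof}

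\subsection{Proof of Theorem~\ref{thm:stair} and Corollary~\ref{cor:laplace}}

Suppose $d_1<\dots<d_n$. For a positive probability vector $f$, put $\bar d=\sum_lf_ld_l$ and
\[
c_k(f)=\sum_{l>k}f_l(d_l-\bar d)=\sum_{l\le k}f_l(\bar d-d_l)>0\qquad(1\le k\le n-1).
\]

\begin{lemma}\label{lem:cov}
Let $f,f'$ be positive probability vectors such that $f'_l/f_l$ is nondecreasing and not constant. Then $c_k(f')/c_k(f)$ is strictly increasing in $k$.
\end{lemma}

\begin{proof}
Primes denote quantities computed from $f'$. The hypothesis gives $\bar d<\bar d'$. Fix $k\le n-2$ and put $y=d_{k+1}$. Then $c_{k+1}(f)/c_k(f)=1-\rho$, where $\rho=f_{k+1}(y-\bar d)/c_k(f)$. We must show that $\rho'<\rho$.

If $\bar d\le y\le\bar d'$, then $\rho'\le0\le\rho$, and they are not both zero. If $y>\bar d'$, both are positive, and
\[
\frac1\rho=\sum_{l>k}\frac{f_l}{f_{k+1}}\Big(1+\frac{d_l-y}{y-\bar d}\Big).
\]
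No term decreases when $f$ is replaced by $f'$, and the term $l=n$ increases strictly. If $y<\bar d$, both are negative, and
\[
-\frac1\rho=\sum_{l\le k}\frac{f_l}{f_{k+1}}\Big(1+\frac{y-d_l}{\bar d-y}\Big).
\]
Now every term decreases strictly. In each case $\rho'<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
It suffices to prove the statement about stationary points. Indeed, maximizers are stationary, $F$ is jointly continuous in $(u,z,d,q)$, and the staircases form a compact set. Ties are then handled by perturbing the data and passing to a limit.

Let $u$ be stationary. Put $e_{jk}=r_{jk}$ and $\lambda=0$ if $F=m$, and put $e_{jk}=P_{jk}(A^\lambda)/P_{jk}-1$ otherwise. In both cases $\partial F/\partial\log A_{jk}=P_{jk}e_{jk}$, and this array has zero row and column sums. Define
\[
V_{jk}=\frac1{A_{j,k+1}}\sum_{l>k}b_lA_{jl}e_{jl}\qquad(0\le k\le n-1).
\]
For $k\ge1$, we have $\partial F/\partial u_{jk}=(\log G_k)\,a_jA_{j,k+1}V_{jk}$, which has the sign of $V_{jk}$. The zero margins give
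\begin{equation}\label{eq:margins}
V_{j0}=0,\qquad\sum_ja_jA_{j,k+1}V_{jk}=0 .
\end{equation}

Let $\phi_k(y)=\max(y,G_ky)$. Stationarity says that $w_{jk}$ is a subgradient of the convex function $\phi_k$ at $V_{jk}$. In particular, $w_{jk}V_{jk}=\phi_k(V_{jk})$. Therefore
\begin{equation}\label{eq:rec}
V_{j,n-1}=b_ne_{jn},\qquad V_{j,k-1}=b_ke_{jk}+\phi_k(V_{jk})\quad(1\le k\le n-1).
\end{equation}

\emph{Step 1: $V_{jk}$ is strictly increasing in $j$.}
For $1\le j,k\le n-1$, choose $s_{jk}\in[1,G_k]$ such that
\[
\phi_k(V_{j+1,k})-\phi_k(V_{jk})=s_{jk}(V_{j+1,k}-V_{jk}).
\]
Put $B_{jk}=\prod_{l<k}s_{jl}$. Subtracting \eqref{eq:rec} for consecutive rows and solving the resulting linear recursion gives
\begin{equation}\label{eq:D}
D_{jk}:=B_{j,k+1}(V_{j+1,k}-V_{jk})=\sum_{l>k}b_lB_{jl}(e_{j+1,l}-e_{jl})\qquad(0\le k\le n-1).
\end{equation}
By \eqref{eq:margins}, $D_{j0}=0$. We claim that there are positive numbers $W_j$ and $\zeta_l$ such that, for $k\ge1$,
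\begin{equation}\label{eq:int}
D_{jk}=W_j\int_{q_j}^{q_{j+1}}c_k(f^{j,y})\,dy,\qquad f^{j,y}_l\propto b_l\zeta_lB_{jl}e^{\lambda yd_l},
\end{equation}
where each $f^{j,y}$ is a probability vector.

If $\lambda=0$, then $e_{j+1,l}-e_{jl}$ is $(q_{j+1}-q_j)d_l$ minus a constant. The identity $D_{j0}=0$ says that the constant centers this expression under the weights $b_lB_{jl}$. This is \eqref{eq:int} with $\zeta_l=1$.

If $\lambda>0$, then $1+e_{jl}=\xi_j\zeta_le^{\lambda q_jd_l}$ for positive scaling factors $\xi,\zeta$. So \eqref{eq:D} is the difference between the upper tails of two measures, proportional to $f^{j,q_{j+1}}$ and $f^{j,q_j}$. Their total masses agree because $D_{j0}=0$. The derivative of $\sum_{l>k}f_l^{j,y}$ in $y$ is $\lambda c_k(f^{j,y})$, and \eqref{eq:int} follows.

Thus $D_{jk}>0$, so $V_{jk}<V_{j+1,k}$ for $1\le k\le n-1$. Convexity of $\phi_k$ now gives
\begin{equation}\label{eq:interlace}
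w_{jk}\le s_{jk}\le w_{j+1,k}.
\end{equation}

\emph{Step 2: the array $D$ has monotone ratios.}
Let $g<j\le n-1$. By \eqref{eq:interlace}, $B_{jl}/B_{gl}$ is nondecreasing in $l$. Hence so is $f'_l/f_l$, where $f=f^{g,y}$, $f'=f^{j,y'}$, $y\in[q_g,q_{g+1}]$ and $y'\in[q_j,q_{j+1}]$. Lemma~\ref{lem:cov} gives $c_{k+1}(f')c_k(f)\ge c_k(f')c_{k+1}(f)$. Integrating over $y$ and $y'$ shows that
\begin{equation}\label{eq:tp}
D_{jk}/D_{gk}\ \text{ is nondecreasing in }k\qquad(1\le k\le n-1).
\end{equation}
The increase is strict if $B_{jl}/B_{gl}$ is not constant in $l$.

\emph{Step 3: each row of $V$ changes sign at most once.}
By Step 1 and \eqref{eq:margins}, $V_{1k}<0<V_{nk}$ for $1\le k\le n-1$. Fix $1<j<n$. In this step $i$ and $g$ both index rows. By \eqref{eq:margins},
\[
V_{jk}\sum_ia_iA_{i,k+1}=\sum_ia_iA_{i,k+1}(V_{jk}-V_{ik}).
\]
Write each $V_{jk}-V_{ik}$ as a sum of differences between consecutive rows, and divide by $D_{jk}$. This shows that $V_{jk}$ has the same sign as
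\[
Y_k=\sum_{i\le g<j}a_i\frac{A_{i,k+1}}{B_{g,k+1}}\frac{D_{gk}}{D_{jk}}
-\sum_{j\le g<i}a_i\frac{A_{i,k+1}}{B_{g,k+1}}\frac{D_{gk}}{D_{jk}},
\]
where both sums run over pairs $(i,g)$. By \eqref{eq:interlace} and \eqref{eq:tp}, both ratios in the first sum are nonincreasing in $k$, and both ratios in the second sum are nondecreasing. So $Y_k$ is nonincreasing.

Suppose $V_{jk}=0$ for some $k\ge1$. Then $V_{j-1,k}<0<V_{j+1,k}$, so $s_{j-1,k}=1<G_k=s_{jk}$. By Step 2, the term $i=g=j-1$ of the first sum is then strictly decreasing, and so is the sequence $Y$. In all cases, therefore, $V_{jk}\ge0$ implies $V_{j,k-1}>0$ for $k\ge2$.

Finally, let $u_{jk}>0$. Stationarity gives $V_{jk}\ge0$. If $j<n$, Step 1 gives $V_{j+1,k}>0$ and hence $u_{j+1,k}=1$. If $k\ge2$, Step 3 gives $V_{j,k-1}>0$ and hence $u_{j,k-1}=1$. So $u$ is a staircase.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laplace}]
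Given $\omega$, put $P_{jk}=\sum_h|H_h\cap(j-1,j]|\,\kappa_{hk}/|H_h|$. This matrix is doubly stochastic, and $\sum Px=\sum_{h,k}\bar q_h\kappa_{hk}d_k$. Note that
\[
e^{-\gamma|z_h-z_k|/2}=\min(\tau_h,\tau_k)/(\tau_h\tau_k)^{1/2}.
\]
So, after removal of a common column factor, each row of $P$ is a nonnegative combination of the rows $\min(\tau_h,\cdot)$. Its successive ratios then lie in $[1,G_k]$. Hence $P$ is the scaling of a matrix \eqref{eq:law}.

Conversely, each row of a staircase matrix is a convex combination of the rows $\min(\tau_h,\cdot)$ for at most two consecutive $h$. The largest $h$ used by row $j$ is at most the smallest used by row $j+1$. Collecting the coefficients of each $h$ shows that the scaled matrix has the form above. Now apply Theorem~\ref{thm:stair}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

For positive arrays $P,P'$, the inequality $(a-b)\log(a/b)\ge2(a-b)^2/(a+b)$ and the Cauchy--Schwarz inequality give
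\begin{equation}\label{eq:pinsker}
\sum(P'-P)\log(P'/P)\ge\frac{2(\sum|P'-P|)^2}{\sum(P'+P)} .
\end{equation}

\begin{lemma}\label{lem:marg}
Let $A$ be $M$-bounded, let $\pr(\pi)\propto\prod_jA_{j\pi(j)}$, and put $\Pi_{jk}=\pr\{\pi(j)=k\}$. Then $\sum|\Pi-P(A)|\le C_0$.
\end{lemma}

\begin{proof}
We use the standard device of coupling two random matchings along their path of disagreement. Every $s\times s$ submatrix of $A$ defines a weighted random matching of its rows and columns. Exchanging two partners changes the weight by a factor of at most $M^2$. So
\begin{equation}\label{eq:edge}
\text{each row is matched to each column with probability in }[M^{-2}/s,\ M^2/s].
\end{equation}

Consider two $s\times s$ submatrices that differ only in one row or only in one column, and fix a column $k$ common to both. Let $\delta_s$ be the largest possible total variation distance between the two laws of the row matched to $k$. Put $\delta_0=0$.

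By \eqref{eq:edge}, the partners of the two differing rows or columns can be coupled to agree with probability at least $M^{-2}$. The probability that one of these partners is column $k$ is at most $2M^2/s$. Outside this event, delete the revealed pairs. The remaining submatrices contain column $k$. They are identical if the partners agree, and otherwise they differ in one row or one column. Hence
\[
\delta_s\le2M^2/s+(1-M^{-2})\delta_{s-1}.
\]
Since $1/(s-l)\le(l+1)/s$ for $0\le l<s$, iteration gives
\[
\delta_s\le\frac{2M^2}{s}\sum_{l\ge0}(l+1)(1-M^{-2})^l=\frac{2M^6}{s}.
\]

Let $Q_{jk}$ be the permanent of $A$ without row $j$ and column $k$, so that $\Pi_{jk}=A_{jk}Q_{jk}/\per(A)$. For $k\ne1$,
\[
Q_{jk}/Q_{j1}=E(A_{J1}/A_{Jk})\in[M^{-1},M],
\]
where $J$ is the row matched to $k$ in the submatrix without row $j$ and column $1$. Changing $j$ to $1$ changes this submatrix in at most one row. Therefore
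\[
\Big|\log\frac{Q_{jk}Q_{11}}{Q_{j1}Q_{1k}}\Big|\le M^2\delta_{n-1}\le\frac{C_0}{n}.
\]
So $\log(\Pi/P)$ is within $C_0/n$ of an additive array. Since $\Pi-P$ has zero margins, \eqref{eq:pinsker} gives $(\sum|\Pi-P|)^2/n\le(C_0/n)\sum|\Pi-P|$.
\end{proof}

Lemma~\ref{lem:marg} gives $|E_u(T_i)-m(u)|\le C_0$. The derivative of $\log E_u(e^{\lambda T_i})$ in $\lambda$ is the mean of $T_i$ under the weights $A^\lambda$. Applying the lemma to $A^\lambda$ and integrating gives
\begin{equation}\label{eq:cgf}
|\log E_u(e^{\lambda T_i})-K_u(\lambda)|\le C_0|\lambda|\qquad(|\lambda|\le1).
\end{equation}
For $0<\lambda\le1$, let $u^*$ be a staircase that maximizes $K_u(\lambda)$. Then, for every $u$,
\[
\log E_u(e^{\lambda T_i})\le K_{u^*}(\lambda)+C_0\lambda\le\log E_{u^*}(e^{\lambda T_i})+2C_0\lambda .
\]
The rounding argument replaces $u^*$ by a lattice path. The proof for the mean is the same, with $m$ in place of $K$. \qed

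\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:var}
In any set and for any $u$, $\var_u(T_i)\ge n\,\var(q)\var(d)/(4M^3)$.
\end{lemma}

\begin{proof}
Choose $\lfloor n/2\rfloor$ disjoint pairs of units with $\sum(q_j-q_{j'})^2\ge n\,\var(q)$. This is possible because a uniformly random pairing satisfies the inequality on average.

Condition on the unordered doses of every pair. The orders within pairs are then independent, with odds in $[M^{-1},M]$. So
\[
\var_u(T_i)\ge\frac1{4M}\sum_{\text{pairs}}(q_j-q_{j'})^2E(d_{\pi(j)}-d_{\pi(j')})^2 .
\]
Given $\pi(j)=k$, \eqref{eq:edge} bounds the last expectation below by $M^{-2}n^{-1}\sum_l(d_l-d_k)^2\ge M^{-2}\var(d)$.
\end{proof}

\begin{lemma}\label{lem:dp}
Fix $\gamma$, and let $0<\varepsilon<1$. In time polynomial in $n$ and $1/\varepsilon$, one can compute a list of points within Hausdorff distance $\varepsilon$ of $\{(m(u),v(u)):u\text{ is a lattice path}\}$.
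\end{lemma}

\begin{proof}
Constants in this proof depend only on $\gamma$. Encode a path as a word that lists the doses in order and the units in order, with unit $j$ after dose $h_j$ and before dose $h_j+1$. Then $A_{jk}=\tau_k$ if dose $k$ precedes unit $j$, and $A_{jk}=\tau_{h_j}$ otherwise.

Rescale $a$ and $b$ so that $nP_{jk}=a_jA_{jk}b_k$ and $b_1=1$, and take $\beta_1=0$. By Lemma~\ref{lem:calc}, $a_j,b_k\in[M^{-5},M^4]$ and $|\alpha_j|,|\beta_k|\le1+M^2$.

Let $1/\delta$ be a large integer. Round $\tau,d,q$ to multiples of $\delta$, which gives $\hat A$ and $\hat x$. A \emph{labelling} of the word assigns $(\hat a_j,\hat\alpha_j)$ to unit $j$ and $(\hat b_k,\hat\beta_k)$ to dose $k$. The labels are multiples of $\delta$, with $\hat a,\hat b\in[M^{-6},M^6]$ and $|\hat\alpha|,|\hat\beta|\le M^6$. Put
\[
\hat P_{jk}=\hat a_j\hat A_{jk}\hat b_k/n,\qquad\hat r_{jk}=\hat x_{jk}-\hat\alpha_j-\hat\beta_k .
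\]
Call the labelling \emph{admissible} if all row and column sums of $\hat P$ are within $C_1\delta$ of $1$, and all those of $(\hat P_{jk}\hat r_{jk})$ are within $C_1\delta$ of $0$. For a large enough constant $C_1$, every path has an admissible labelling, obtained by rounding the true values.

\emph{Accuracy.} For any admissible labelling, $\log(\hat P/P)$ is a bounded additive array plus $O(\delta)$. The margins of $\hat P-P$ are $O(\delta)$. Thus $\sum(\hat P-P)\log(\hat P/P)=O(n\delta)$, and \eqref{eq:pinsker} gives $\sum|\hat P-P|=O(n\delta^{1/2})$. Hence $\sum\hat P\hat x=m(u)+O(n\delta^{1/2})$.

Likewise $\hat r-r$ is a bounded additive array plus $O(\delta)$. So $\sum\hat P\hat r(\hat r-r)$ and $\sum Pr(\hat r-r)$ are both $O(n\delta)$. It follows that
\[
\sum\hat P\hat r^2=\sum\hat P\hat rr+O(n\delta)=\sum P\hat rr+O(n\delta^{1/2})=v(u)+O(n\delta^{1/2}).
\]
Take $\delta$ to be a small multiple of $(\varepsilon/n)^2$. It then suffices to list the pairs $(\sum\hat P\hat x,\sum\hat P\hat r^2)$ over all admissibly labelled words.

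\emph{Computation.} Attach to unit $j$ its labels and the rounded $q_j,\tau_{h_j}$. Attach to dose $k$ its labels and the rounded $d_k,\tau_k$. The $(j,k)$ entries of $n\hat P$, $n\hat P\hat r$, $n\hat P\hat x$ and $n\hat P\hat r^2$ are fixed integer polynomials of degree at most $7$ in these eight numbers. One polynomial applies if the dose comes first, and another if the unit comes first.

Consequently, a row sum of any of these arrays is determined by the unit's own numbers and by sums of finitely many dose monomials, taken over the earlier doses and over all doses. The same holds for column sums, with units and doses exchanged.

Read the word from left to right. Let the state record:
\begin{itemize}
\item the numbers of units and of doses read so far;
\item a guess, made at the start, of the total of each unit monomial and each dose monomial;
\item the running sum of each monomial;
\item the running totals of the row sums of $n\hat P\hat x$ and $n\hat P\hat r^2$.
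\end{itemize}
A transition appends the next unit or the next dose with its labels. It is allowed if the two admissibility conditions for that row or column hold when computed from the guesses. The first letter must be a dose. A final state is accepted if the running sums equal the guesses.

Accepted runs are exactly the admissibly labelled words. The state has a fixed number of coordinates, each a multiple of $\delta^7$ of size $O(n^2)$. So there are polynomially many states and transitions, and a graph search lists the accepted final states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part (a), treat every set as large. In both parts, then, there are $L=o(N^{1/2})$ large sets, and all other sets have size at most $n_0$. Define
\[
\mathcal K_u(\lambda)=\sum_{i\text{ large}}K_{u_i}(\lambda)+\sum_{i\text{ small}}\log E_{u_i}(e^{\lambda T_i}),\qquad\mu_u=\mathcal K_u'(0),\qquad\sigma_u^2=\mathcal K_u''(0).
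\]

\emph{Step 1: a uniform normal approximation.}
Lemmas~\ref{lem:calc} and~\ref{lem:var} give $\sigma_u^2\ge cN/(4M^3)$. In a small set, $0\le T_i\le n_0$. Together with Lemma~\ref{lem:calc}, this gives $|\mathcal K_u'''|\le(1+M^2+n_0)\mathcal K_u''$ on $[-1,1]$. Since $n_0=o(N^{1/2})$,
\begin{equation}\label{eq:quad}
\psi_u(s):=\mathcal K_u(s/\sigma_u)-s\mu_u/\sigma_u\to s^2/2
\end{equation}
uniformly in $u$ and in bounded $s$.

By \eqref{eq:cgf}, the cumulant generating function of $(T-\mu_u)/\sigma_u$ differs from $\psi_u(s)$ by at most $C_0L|s|/\sigma_u\to0$. Convergence of moment generating functions implies convergence in distribution \citep{curtiss}. This applies along every sequence of arrays $u$, and the limit is continuous. Hence, uniformly in $u$ and $t$,
\begin{equation}\label{eq:clt}
\pr_u(T\ge t)\wedge\tfrac12=\bar\Phi\{(t-\mu_u)_+/\sigma_u\}+o(1).
\end{equation}

\emph{Step 2: an equivalent objective.}
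Put $y=(t-\mu_u)/\sigma_u$ and
\[
J_u=\max_{0\le\lambda\le1}\{\lambda t-\mathcal K_u(\lambda)\}=\max_{0\le s\le\sigma_u}\{sy-\psi_u(s)\}.
\]
The function $\psi_u$ is convex and nonnegative. By \eqref{eq:quad}, $J_u\to(y_\infty)_+^2/2$ along any sequence with $y\to y_\infty\in[-\infty,\infty]$. So, uniformly in $u$ and $t$,
\begin{equation}\label{eq:J}
\pr_u(T\ge t)\wedge\tfrac12=\bar\Phi\{(2J_u)^{1/2}\}+o(1).
\end{equation}

\emph{Step 3: $J_u$ has a minimizer that uses a staircase in every large set.}
Fix the design and $t$. As in the proof of Theorem~\ref{thm:stair}, continuity lets us assume that there are no ties. Then $\mathcal K_u$ is strictly convex, so the maximizing $\lambda(u)$ is unique. By the envelope theorem \citep{danskin}, the gradient of $J_u$ is $-\nabla_u\mathcal K_u(\lambda)$ evaluated at $\lambda=\lambda(u)$.

Let $u^*$ minimize $J_u$. If $\lambda^*=\lambda(u^*)>0$, then the array of each large set is stationary for $K_{u_i}(\lambda^*)$. It is a staircase by Theorem~\ref{thm:stair}. If $\lambda^*=0$, then $t\le\mu_{u^*}$ and $J_{u^*}=0$. Replacing each large set's array by a staircase that maximizes $m$ does not lower $\mu_{u^*}$, so $J$ remains zero.

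\emph{Step 4: conclusion.}
Let $\mathcal C$ consist of those $u$ that use a binary array in every small set and a lattice path in every large set. By \eqref{eq:J}, Step 3 and the rounding argument,
\[
\bar p(t)\wedge\tfrac12\le\pr_{u^*}(T\ge t)\wedge\tfrac12+o(1)\le\max_{u\in\mathcal C}\pr_u(T\ge t)\wedge\tfrac12+o(1).
\]
The maximum over $\mathcal C$ is at most $\bar p(t)$. This proves (a). With \eqref{eq:clt}, it also gives
\[
\bar p(t)\wedge\tfrac12=\max_{u\in\mathcal C}\bar\Phi\{(t-\mu_u)_+/\sigma_u\}+o(1)
\]
uniformly in $t$.

It remains to check the algorithm. A small set has at most $2^{n_0^2}=N$ binary arrays and at most $N$ permutations, so its list takes polynomial time. Lemma~\ref{lem:dp} handles the large sets. The partial sums in the last step of the algorithm are multiples of $1/N$ of size $O(n_0N)$, so there are polynomially many.

The final list is within Hausdorff distance $O(I/N)=O(1)$ of $\{(\mu_u,\sigma_u^2):u\in\mathcal C\}$. Since $\sigma_u^2\ge cN/(4M^3)$, these errors change $\bar\Phi\{(t-\mu_u)_+/\sigma_u\}$ by $o(1)$, uniformly in $u$ and $t$. This proves (b).
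\end{proof}

\subsection{Proof of Corollary~\ref{cor:design}}

Use $\mathcal K_u$ and $\mu_u$ as in the proof of Theorem~\ref{thm:main}(b). A large set contributes at most $n_i$ to $\mathcal K_u''$, and a small set contributes at most $n_i^2$. So $\mathcal K_u''\le n_0N$ on $[-1,1]$. By \eqref{eq:cgf},
\[
\log E_u(e^{\lambda T})\le\lambda\mu_u+C_0L|\lambda|+n_0N\lambda^2/2\qquad(|\lambda|\le1).
\]

In each large set, apply Lemma~\ref{lem:marg} to a staircase that maximizes $m$, use the rounding argument, and apply the lemma again. This gives $\max_um(u)\le\max_{\text{paths}}m(u)+2C_0$. Hence $\mu_u\le\mu_N+2C_0L$ for all $u$.

Markov's inequality with $\lambda=(t-\mu_N-3C_0L)_+/(n_0N)$ gives the upper bound on $\bar p(t)$. For the lower bound, take $u$ with $\mu_u=\mu_N$ and use $\lambda=-(\mu_N-C_0L-t)_+/(n_0N)$. Both choices satisfy $|\lambda|\le1$. The statements about power follow because $L\le N/n_0=o(N)$ and $n_0=o(N)$. \qed

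\end{document}
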